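\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb D}
\newcommand{\To}{\mathbb T}
\newcommand{\Co}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\MH}{M(H^\infty)}
\newcommand{\Oh}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\begin{document}
\title[Oka Principle for Arbitrary Compact Targets]{Oka Principle on the Maximal Ideal Space of $H^\infty$ for Arbitrary Compact Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study holomorphic maps from the maximal ideal space $\MH$ into an arbitrary compact connected complex manifold $X$, which may be Kobayashi hyperbolic. Let $K\subset\MH$ be a compact set whose intersections with the Gleason parts have uniformly bounded diameters. We prove that a continuous map $K\to X$ is a uniform limit of holomorphic maps $\MH\to X$ if and only if it can be approximated holomorphically on each Gleason part separately. It follows that the Douglas--Rudin theorem holds for every $X$: each measurable map from the circle to $X$ is a uniform limit of boundary values of holomorphic disks. We also extend Carleson's interpolation theorem, for sufficiently separated sequences, to every $X$.
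\end{abstract}
\maketitle

\section{Introduction}

Let $H^\infty$ denote the algebra of bounded holomorphic functions on the unit disk $\Di$, and $\MH$ its maximal ideal space. By Carleson's corona theorem \cite{C2}, $\MH$ is a compactification of $\Di$. In many respects it behaves like a Stein space. Brudnyi \cite{Br1} proved an Oka principle on it for principal bundles and for maps into homogeneous spaces, together with nonlinear approximation and interpolation theorems. He later obtained such theorems for classes of Oka manifolds \cite{Br2}, \cite{Br3}.

All these results use an abundance of entire maps into the target. Some such assumption seems unavoidable. The space $\MH$ decomposes into Gleason parts, each a point or an analytic disk, and for a hyperbolic target the Schwarz lemma obstructs approximation on every one of these disks. It is natural to ask whether there are further, global, obstructions.

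For noncompact targets there are. The Shilov boundary of $H^\infty$ consists of one-point parts, yet $H^\infty$ is far from dense in $L^\infty$. We show that for \emph{compact} targets there are none, on all compact sets that meet the parts in uniformly bounded pieces. The target is otherwise arbitrary. It may be hyperbolic or non-K\"ahler, and it need not contain any compact or entire curve.

For $X=\mathbb P^1$, approximation by holomorphic maps $\MH\to X$ is approximation by quotients of $H^\infty$ functions. This was studied by Douglas and Rudin \cite{DR} on the Shilov boundary and by Su\'arez \cite{S3} on general compact sets. For arbitrary targets, the closest results known to us are of three kinds. Theorems of Poletsky--Rosay type control the boundary of a holomorphic disk outside an exceptional set of small measure; see \cite{R2}, \cite{K}. Rudin--Carleson type theorems prescribe it on a closed null set \cite{Br3}, \cite{MR}. Finally, Forstneri\v c and Winkelmann \cite{FW} pass a disk through any countable subset of $X$, without prescribing the preimages. Here the boundary values are controlled almost everywhere, and the interpolation nodes are given in advance.

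The proofs build an almost holomorphic map from many localized pieces and then correct it. This general strategy is familiar from \cite{R1} and \cite{Go}. For the correction we use Jones's solution of the $\bar\partial$-equation \cite{J}, frames that are unitary on the boundary as in \cite{Do}, and fibrewise holomorphic coordinates as in \cite{De}. The main new points are a packing estimate that is independent of the accuracy of the gluing (Lemma \ref{packing}), and a way of confining the points where the construction fails to a Carleson set known in advance (Section~7.3).

\smallskip
The paper is organized as follows.

Section 2 states the approximation theorem (Theorem \ref{main}), the interpolation theorem (Theorem \ref{interp}), and the nonlinear $\bar\partial$-theorem on which both rest (Theorem \ref{dbar}).

Section 3 contains the Douglas--Rudin theorem for compact manifolds (Theorem \ref{DR}) and examples.

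Section 4 collects auxiliary results, and the proofs occupy Sections 5--8.

\section{Oka Principle for Maps to Compact Complex Manifolds}

\subsection{Holomorphic Maps and Gleason Parts}
Throughout, $X$ is a compact connected complex manifold. We fix a real-analytic embedding $X\subset\RR^\nu$ (see \cite{Gr}) and measure distances and derivatives in $\RR^\nu$. The results do not depend on this choice. Following \cite{Br1}, we write $\Oh(\MH,X)$ for the set of continuous maps $\MH\to X$ that are holomorphic on $\Di$.

Let $\rho$ be the pseudohyperbolic distance on $\Di$, and $d_h=\log\frac{1+\rho}{1-\rho}$ the hyperbolic distance. A set is \emph{$R$-separated} if $d_h\ge R$ between any two distinct points of it. Put
\[
L_z(\lambda)=\frac{\lambda+z}{1+\bar z\lambda},\qquad z,\lambda\in\Di .
\]
By Hoffman's theory \cite{H}, \cite[Ch.\,X]{Ga}, the map $(z,\lambda)\mapsto L_z(\lambda)$ extends continuously to a map $\MH\times\Di\to\MH$, and $L_x(\Di)$ is the Gleason part of $x$. The map $L_x$ is injective if $x$ lies in the closure of an interpolating sequence, and constant otherwise. Points of the first kind form an open set $M_a$, and its complement is denoted by $M_s$. Both are unions of parts.

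We call a compact set $K\subset\MH$ \emph{partwise bounded} if there is $r_0<1$ such that
\begin{equation}\label{pb}
x\in K\cap M_a,\quad L_x(\lambda)\in K\quad\Longrightarrow\quad|\lambda|\le r_0 .
\end{equation}
Thus the intersections of $K$ with the analytic disks have uniformly bounded hyperbolic diameters. There is no restriction on $K\cap M_s$.

\subsection{Approximation}

\begin{Th}\label{main}
Let $K\subset\MH$ be compact and partwise bounded, and let $\varphi\in C(K,X)$. The following are equivalent.
\begin{itemize}
\item[(a)] $\varphi$ is a uniform limit on $K$ of maps in $\Oh(\MH,X)$.
\item[(b)] For every $x\in K\cap M_a$, the map $\varphi\circ L_x$ is a uniform limit on $L_x^{-1}(K)$ of holomorphic maps $\Di\to X$.
\end{itemize}
\end{Th}

\begin{Rem}
(1) Condition (b) concerns one ordinary disk at a time, and no uniformity in $x$ is required.

(2) In contrast with the Runge theorem of \cite[Sec.\,3.2]{Br1}, the set $K$ need not be holomorphically convex, and $\varphi$ need not be holomorphic near $K$. On the other hand, we need $K$ to be partwise bounded (see Example \ref{sharp}), and we make no assertion about the homotopy classes of the approximating maps.
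\end{Rem}

The theorem identifies the sets on which approximation is free of all constraints.

\begin{Cor}\label{free}
For a compact set $K\subset\MH$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Oh(\MH,X)|_K$ is dense in $C(K,X)$ for every compact connected complex manifold $X$.
\item[(b)] $K$ meets each Gleason part in at most one point.
\end{itemize}
In particular, (a) holds for $K=M_s$.
\end{Cor}

\subsection{Interpolation}
Carleson's theorem \cite{C1} says that a sequence $(z_n)$ is interpolating for $H^\infty$ exactly when, for some $\delta>0$,
\begin{equation}\label{carl}
\inf_k\prod_{n\ne k}\rho(z_n,z_k)\ge\delta .
\end{equation}
For hyperbolic $X$, the Schwarz lemma forces the nodes to be far apart if arbitrary values are to be interpolated. This turns out to be the only additional requirement.

\begin{Th}\label{interp}
For every $\delta>0$ there is $R=R(X,\delta)$ with the following property. If $(z_n)$ is $R$-separated and satisfies \eqref{carl}, then for every sequence $(y_n)$ in $X$ there is $f\in\Oh(\MH,X)$ with $f(z_n)=y_n$ for all $n$.
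\end{Th}

\subsection{Almost Holomorphic Maps}
Let $D(\xi,r)$ be the open Euclidean disk with centre $\xi$ and radius $r$, let $\To=\partial\Di$, and let $dA$ be area measure. For a positive measure $\mu$, a sequence $Z$ and a function $m$ on $\Di$, put
\begin{gather*}
\|\mu\|=\sup_{\xi\in\To,\ r>0}\frac{\mu(D(\xi,r))}{r},\qquad
\|Z\|=\Bigl\|\sum_{z\in Z}(1-|z|)\delta_z\Bigr\|,\\
\|m\|_*=\sup_{z\in\Di}\,(1-|z|)|m(z)|+\bigl\|\,|m|\,dA\bigr\| .
\end{gather*}
For a smooth map $g:\Di\to X$, we denote by $\bar\partial g$ the antilinear part of $dg$.

\begin{Th}\label{dbar}
For every $\kappa\ge1$ there are $\delta_0,C_0>0$, depending only on $X$ and $\kappa$, with the following property. Let $g:\Di\to X$ be smooth, with $\|dg\|_*\le\kappa$ and $\|\bar\partial g\|_*\le\delta_0$. Let $Z$ be a (possibly empty) $1$-separated sequence with $\|Z\|\le\kappa$. Then there is $f\in\Oh(\MH,X)$ such that $f=g$ on $Z$ and
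\[
|f-g|\le C_0\|\bar\partial g\|_*,\qquad (1-|z|)|df|\le C_0\qquad\text{on }\Di .
\]
\end{Th}

\section{Applications and Examples}

\subsection{Douglas--Rudin Theorem for Compact Manifolds}
Douglas and Rudin \cite{DR} proved that quotients of $H^\infty$ functions are dense in $L^\infty(\To)$. Thus the obstruction to approximating boundary data disappears once $\Co$ is compactified to $\mathbb P^1$. The next result shows that only the compactness matters.

\begin{Th}\label{DR}
Let $\varphi:\To\to X$ be measurable, $h:\Di\to X$ holomorphic, $0<r<1$ and $\ve>0$. There is $f\in\Oh(\MH,X)$ such that $|f-h|<\ve$ on $\{|z|\le r\}$, the nontangential limit $f^*$ exists almost everywhere, and
\[
|f^*-\varphi|<\ve\qquad\text{a.e. on }\To .
\]
\end{Th}

\begin{Ex}
(1) Let $\Gamma$ be a cocompact torsion-free Fuchsian group, and apply the theorem to $X=\Di/\Gamma$. Lifting $f$, we obtain the following statement. For every measurable $\varphi:\To\to\Di$ and every $\ve>0$, there is a holomorphic $F:\Di\to\Di$ such that $|F^*|<1$ and $d_h(F^*(\zeta),\Gamma\varphi(\zeta))<\ve$ for almost every $\zeta$. The same argument applies to any bounded domain in $\Co^n$ that covers a compact manifold.

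(2) Let $\Gamma\subset\Co^n$ be a lattice of rank $2n$. By \cite[Sec.\,4.1]{Br1}, maps in $\Oh(\MH,\Co^n/\Gamma)$ lift to maps with components in BMOA. Hence every measurable map $\To\to\Co^n$ is a uniform limit of sums of a BMOA map and a $\Gamma$-valued map.
\end{Ex}

\subsection{On the Hypotheses}
The target $\Co$ shows that compactness of $X$ cannot be omitted from Theorems \ref{main} and \ref{DR}. Nor can the hypothesis on $K$ be omitted from Theorem \ref{main}.

\begin{Ex}\label{sharp}
Let $p:\Co\to X=\Co/(10\mathbb Z+10i\mathbb Z)$ be the projection. Take $K=\MH\setminus\Di$ and $\varphi=p(\bar z)$, where $z$ is extended to $\MH$ by the Gelfand transform. Then $\varphi$ is constant on every part contained in $K$, so condition (b) holds.

Suppose that $f\in\Oh(\MH,X)$ is at flat distance less than $1/2$ from $\varphi$ on $K$. Then a suitable lift $F:\Di\to\Co$ satisfies $|F-\bar z|<1/2$ on all circles $|z|=r$ with $r$ close to $1$. This contradicts the identity
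\[
\frac1{2\pi i}\int_{|z|=r}(\bar z-F)\,dz=r^2 .
\]
\end{Ex}

\section{Auxiliary Results}

\subsection{Maximal Ideal Space and Carleson Sets}
Besides the corona theorem and Hoffman's theory, we use the following known facts.
\begin{itemize}
\item[(F1)] The compact set $M_s$ is totally disconnected \cite{S2}.
\item[(F2)] If $U\subset\MH$ is open, then every bounded holomorphic function on $U\cap\Di$ extends continuously to $U$ \cite[Th.\,3.2]{S1}.
\item[(F3)] Every bounded smooth function $u$ on $\Di$ with $\|du\|_*<\infty$ extends continuously to $\MH$ \cite[Th.\,1.1]{Bi}.
\item[(F4)] For $z\in\Di$ one has $\int\frac{1-|z|^2}{|1-\bar\zeta z|^2}\,d\mu(\zeta)\le C\|\mu\|$, with $C$ absolute \cite[Ch.\,VI]{Ga}.
\item[(F5)] A sequence $Z$ is interpolating if and only if it is separated and $\|Z\|<\infty$. Condition \eqref{carl} bounds $\|Z\|$ in terms of $\delta$. If $Z$ is $1$-separated, there is a linear interpolation operator $\ell^\infty(Z)\to H^\infty$ whose norm is bounded in terms of $\|Z\|$ \cite[Ch.\,VII]{Ga}.
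\end{itemize}

Call $E\subset\Di$ a \emph{Carleson set} if it lies within a bounded hyperbolic distance of an interpolating sequence. Bounded hyperbolic neighbourhoods of Carleson sets are again Carleson sets.

\begin{Lm}\label{cset}
{\rm (a)} $E$ is a Carleson set if and only if its closure $\bar E$ in $\MH$ lies in $M_a$.

{\rm (b)} If $E$ is a Carleson set, then the norms $\|Z\|$ of all $1$-separated $Z\subset E$ are bounded by one constant. Moreover, $\|m\|_*<\infty$ for every continuous $m$ that vanishes outside $E$ and has $(1-|z|)|m|$ bounded.
\end{Lm}

\begin{proof}
(a) If $E$ is within a bounded distance of an interpolating sequence $Z$, every point of $\bar E$ has the form $L_x(\lambda)$ with $x\in\bar Z\subset M_a$.

Conversely, each $x\in M_a$ is a zero of the Gelfand transform of an interpolating Blaschke product $b$. For small $\eta$, the set $\{|b|<\eta\}$ lies within distance $1$ of the zeros of $b$ \cite[Ch.\,X, Lm.\,1.4]{Ga}. If $\bar E\subset M_a$, finitely many such sets cover $E$. A maximal $1$-separated subset of the union of the corresponding zero sets is interpolating by (F5), and $E$ lies within distance $2$ of it.

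(b) Cover $E$ by hyperbolic balls of a fixed radius centred at the points $a$ of an interpolating sequence. Each of the measures in question gives mass $O(1-|a|)$ to the ball centred at $a$.
\end{proof}

\subsection{Bounded Frames}
Fix a Hermitian metric on $X$, with Chern connection $\nabla$. For a smooth map $g:\Di\to X$, the $(0,1)$-part of the pulled-back connection makes $g^*TX$ a Hermitian holomorphic vector bundle on $\Di$. Its curvature is bounded by $C|dg|^2$.

\begin{Lm}\label{frame}
If $\|dg\|_*\le\kappa$, then $g^*TX$ has a holomorphic frame $e_1,\dots,e_n$ with
\[
e^{-C\kappa^2}|c|\le\Bigl|\sum_j c_je_j\Bigr|\le e^{C\kappa^2}|c|\qquad\text{on }\Di,\quad c\in\Co^n,
\]
where $C=C(X)$.
\end{Lm}

\begin{proof}
We first note that
\begin{equation}\label{green}
\int_\Di\log\frac1{\rho(z,\zeta)}\,|dg(\zeta)|^2\,dA(\zeta)\le C\kappa^2,\qquad z\in\Di .
\end{equation}
Where $\rho(z,\zeta)<1/2$, use $|dg|\le\kappa/(1-|\zeta|)$. Elsewhere use
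\[
\log\frac1{\rho(z,\zeta)}\le C\,\frac{(1-|z|^2)(1-|\zeta|^2)}{|1-\bar\zeta z|^2},\qquad (1-|\zeta|)|dg|^2\le\kappa|dg|,
\]
and (F4).

Take any holomorphic frame on $\Di$, and let $r<1$. On $|z|=r$ its Gram matrix factors as $\Phi^*\Phi$, where $\Phi$ is holomorphic in $|z|<r$, and continuous and invertible in $|z|\le r$ \cite[Ch.\,8]{PS}. This gives a holomorphic frame on $|z|<r$ that is orthonormal on the boundary circle.

Let $s$ be a combination of this frame, or of the dual frame, whose coefficients form a constant unit vector. Then $\log|s|^2=0$ on $|z|=r$, and the curvature bound gives $\Delta\log|s|^2\ge-C|dg|^2$. By Green's formula and \eqref{green}, $\log|s|^2\le C\kappa^2$. The bounds for the frame and for its dual are the two required inequalities on $|z|<r$. Let $r\to1$ and apply Montel's theorem.
\end{proof}

\subsection{Linear $\bar\partial$-Equation}

\begin{Lm}\label{jones}
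Let $m\ge0$ be continuous with $\|m\|_*\le2$, and let $Z$ be $1$-separated with $\|Z\|\le\kappa$. There is a linear operator $\mathcal K$ from the continuous functions $h=O(m)$ to the bounded continuous functions on $\Di$ such that $\partial(\mathcal Kh)/\partial\bar z=h$ in the sense of distributions, $\mathcal Kh|_Z=0$, and $|\mathcal Kh|\le C(\kappa)$ whenever $|h|\le m$.
\end{Lm}

\begin{proof}
We use Jones's kernel \cite{J}. Put
\begin{gather*}
\alpha_\zeta(z)=\int_{|w|\ge|\zeta|}\frac{1+\bar wz}{1-\bar wz}\,m(w)\,dA(w),\\
u(z)=\frac1\pi\int_\Di\frac{1-|\zeta|^2}{(z-\zeta)(1-\bar\zeta z)}\,e^{\alpha_\zeta(\zeta)-\alpha_\zeta(z)}h(\zeta)\,dA(\zeta).
\end{gather*}
Then $u$ is continuous and $\partial u/\partial\bar z=h$. Fix $z$ and write $P(w)=(1-|w|^2)/|1-\bar wz|^2$. We have
\[
{\rm Re}\,\alpha_\zeta(\zeta)\le2\int\frac{1-|\zeta|^2}{|1-\bar w\zeta|^2}\,m\,dA\le C,\qquad
{\rm Re}\,\alpha_\zeta(z)\ge\int_{|w|\ge|\zeta|}Pm\,dA .
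\]
Let $|h|\le m$. The region $\rho(z,\zeta)<1/2$ contributes at most a constant to $u(z)$, since $m\le2/(1-|\zeta|)$. The rest contributes at most
\[
C\int_\Di P(\zeta)m(\zeta)\exp\Bigl(-\int_{|w|\ge|\zeta|}Pm\,dA\Bigr)dA(\zeta)\le C\int_0^\infty e^{-t}dt=C .
\]
To obtain $\mathcal Kh$, subtract from $u$ the linear interpolant of $u|_Z$ given by (F5).
\end{proof}

\section{Proof of Theorem \ref{dbar}}

Choose a finite partition of unity $(\chi_\alpha)$ subordinate to holomorphic charts $\phi_\alpha$ of $X$. For $p$ close to $y$ put
\[
\theta(y,p)=\sum_\alpha\chi_\alpha(y)\,(d\phi_\alpha)_y^{-1}\bigl(\phi_\alpha(p)-\phi_\alpha(y)\bigr)\in T_yX .
\]
This map is smooth, and holomorphic in $p$. In any chart it has the form
\begin{equation}\label{theta}
\theta(y,p)=p-y+\sum_{j,k}q_{jk}(y,p)(p_j-y_j)(p_k-y_k)
\end{equation}
with smooth $q_{jk}$. Hence $\theta(y,\cdot)$ has a holomorphic inverse $\Theta(y,\cdot)$ on a ball of fixed radius in $T_yX$, depending smoothly on $y$.

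We look for $f$ in the form $\Theta(g,v)$, where $v$ is a small section of $g^*TX$. Differentiating $v=\theta(g,f)$ gives
\[
\nabla_{\bar z}v=\partial_p\theta\cdot f_{\bar z}+F(z,v),\qquad
F(z,v)=P_1(g,v)\,g_{\bar z}+P_2(g,v)\,\overline{g_z}.
\]
Here $f_{\bar z}$, $g_{\bar z}$, $g_z$ are computed in holomorphic charts. The coefficients $P_1(y,v)$ and $P_2(y,v)$ are the $(1,0)$ and $(0,1)$ covariant derivatives of $\theta(\cdot,p)$ at $y$, evaluated at $p=\Theta(y,v)$. Both are smooth, and holomorphic in $v$. The $(0,1)$-derivative in $y$ annihilates $p-y$, so \eqref{theta} yields $P_2(y,v)=O(|v|^2)$. Since $\partial_p\theta$ is invertible, $f$ is holomorphic if and only if $\nabla_{\bar z}v=F(z,v)$.

Let $\delta=\|\bar\partial g\|_*$. If $\delta=0$, take $v=0$. Otherwise put $m=|\bar\partial g|/\delta+|dg|/\kappa$, so that $\|m\|_*\le2$. In the frame of Lemma \ref{frame} the equation becomes $\partial v/\partial\bar z=F(z,v)$. For small $v,v'$, and with constants depending only on $X$ and $\kappa$,
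\begin{align*}
|F(z,v)|&\le C(\delta+|v|^2)\,m(z),\\
|F(z,v)-F(z,v')|&\le C(\delta+|v|+|v'|)\,|v-v'|\,m(z).
\end{align*}
Apply Lemma \ref{jones} componentwise. For a suitable $C'$ and small $\delta_0$, the map $v\mapsto\mathcal KF(\cdot,v)$ is a contraction of the ball of radius $C'\delta$ in the space of bounded continuous maps $\Di\to\Co^n$. Its fixed point is smooth by elliptic regularity, and it vanishes on $Z$. Thus $f=\Theta(g,v)$ is holomorphic, $f=g$ on $Z$, and $|f-g|\le C_0\delta$.

Fix $\eta>0$ such that every subset of $X$ of diameter at most $3\eta$ lies in one of finitely many relatively compact coordinate balls. Decrease $\delta_0$ so that $|f-g|\le\eta$. By (F3), $g$ extends continuously to $\MH$. So each point of $\MH$ has an open neighbourhood $U$ on which $g$ oscillates by less than $\eta$. Then $f(U\cap\Di)$ lies in one coordinate ball, and $f$ extends continuously to $U$ by (F2). Hence $f\in\Oh(\MH,X)$.

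Likewise, $f$ maps every hyperbolic ball of a fixed small radius into a coordinate ball. Cauchy's estimates then bound $(1-|z|)|df|$. \qed

\section{Proof of Theorem \ref{interp}}

\subsection{Bumps}
Let $\Pi=\{{\rm Re}\,s>0\}$ and $B\ge1$. A \emph{$B$-bump} is a holomorphic map $b:\Pi\to X$ with
\[
|db(s)|\le B(1+|s|)^{-3}.
\]
It extends continuously to $\bar\Pi\cup\{\infty\}$, and $|b(s)-b(\infty)|\le B(1+|s|)^{-2}$.

\begin{Lm}\label{bump}
{\rm (a)} There is $B_0=B_0(X)$ such that for all $y,y'\in X$ some $B_0$-bump satisfies $b(\infty)=y$ and $b(1)=y'$.

{\rm (b)} Given $A,\ve>0$, there is $B$ such that for all $y,y'\in X$ some $B$-bump satisfies $b(\infty)=y$ and $|b(s)-y'|\le\ve$ for $|s|\le A$.
\end{Lm}

\begin{proof}
(a) The metric induced from $\RR^\nu$ is real-analytic, and so is its exponential map. Consider the minimizing geodesics $\gamma:[0,1]\to X$. By compactness, they all extend holomorphically to one convex neighbourhood $\Sigma\subset\Co$ of $[0,1]$, with uniformly bounded derivatives.

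Let $\psi:\Di\to\Sigma$ be conformal with $\psi(0)=0$ and $\psi(q)=1$, where $0<q<1$. Fix $n\ge1$ with $q(n+1)^2<n^2$. If $\gamma$ joins $y$ to $y'$, take
\[
b(s)=\gamma\Bigl(\psi\Bigl(\frac{q(n+1)^2}{(n+s)^2}\Bigr)\Bigr).
\]

(b) With $b$ as in (a), take $b\bigl(\frac{s+k}{1+k}\bigr)$ for a large $k$ depending on $B_0$, $A$ and $\ve$.
\end{proof}

\subsection{Insertion of Bumps}
For $w\in\Di\setminus\{0\}$ put
\[
t_w=1-|w|,\qquad\xi_w=\frac w{|w|},\qquad s_w(z)=\frac{1-\bar\xi_wz}{t_w}.
\]
Thus $s_w(\Di)\subset\Pi$, $s_w(w)=1$, and $|s_w(z)|=|z-\xi_w|/t_w$.

Fix parameters $\Lambda\ge1$, $N\ge12\Lambda$ and $t_0\le1/(8\Lambda)$, and set
\[
D_w=\{z\in\bar\Di:|s_w(z)|<2\Lambda\},\qquad D_w^*=\{z\in\bar\Di:|s_w(z)|<4\Lambda\}.
\]
Suppose that $t_u,t_w\le t_0$, that $D_u^*$ meets $D_w^*$, and that $t_w/N<t_u\le t_w$. Then $d_h(u,w)$ is less than some number $R=R(\Lambda,N)\ge1$. We call a set $W\subset\{0<1-|w|\le t_0\}$ \emph{admissible} if it is $R$-separated, and we call its points \emph{sites}. For distinct sites,
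\begin{equation}\label{sep}
D_u^*\cap D_w^*\ne\emptyset,\quad t_u\le t_w\quad\Longrightarrow\quad t_u\le t_w/N .
\end{equation}

Let $\varpi$ be the nearest-point retraction of a tubular neighbourhood of $X$ onto $X$. Fix a smooth function $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$.

Start with a map $g_0$ into $X$, holomorphic near $\bar\Di$, and visit the sites in order of nonincreasing $t_w$. Let $G$ be the current map when $w$ is visited. We may leave $G$ unchanged. Or we may declare $w$ \emph{active}, choose a $B$-bump $b$ with $b(\infty)=G(w)$, and replace $G$ on $D_w$ by
\[
\widetilde G=\varpi\bigl(\chi\cdot(b\circ s_w)+(1-\chi)G\bigr),\qquad\chi=\chi_0(|s_w|/\Lambda).
\]
In particular, $\widetilde G=b\circ s_w$ where $|s_w|\le\Lambda$. At every finite stage, the current map is continuous on $\bar\Di$ and smooth in $\Di$. The sets $D_w$ are locally finite in $\Di$, so the procedure ends with a smooth map $g:\Di\to X$. Let $W_{\rm act}$ be the set of active sites.

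\begin{Prop}\label{insert}
Let $\Lambda$ be large in terms of $X$ and $B$. Let $N$ be large and $t_0$ small in terms of $X$, $B$, $\Lambda$ and $g_0$. Then the procedure is well defined for every admissible $W$ and all choices made in it, and the following hold with $C=C(X)$.
\begin{itemize}
\item[(a)] When a site $w$ is visited, the oscillation of $G$ on $D_w$ is at most $4\Lambda^{-2}$.
\item[(b)] If $w$ is active, then $|\widetilde G-G|\le CB(1+|s_w|)^{-2}$ on $D_w$.
\item[(c)] If $z\in D_w$ and $1-|z|\ge2\Lambda t_w/N$, then no site after $w$ changes the value at $z$. Also, $g=g_0$ where $1-|z|\ge2\Lambda t_0$.
\item[(d)] The final map satisfies
\[
\|dg\|_*\le\|dg_0\|_*+CB(1+\|W_{\rm act}\|),\qquad
\|\bar\partial g\|_*\le\frac{CB}\Lambda(1+\|W_{\rm act}\|).
\]
\end{itemize}
\end{Prop}

\begin{proof}
We show by induction that, on $D_w\cap\Di$,
\begin{equation}\label{before}
|dG|\le\Lambda^{-3}t_w^{-1}
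\end{equation}
and, if $w$ is active,
\begin{equation}\label{after}
|d\widetilde G|\le CB\,t_w^{-1}(1+|s_w|)^{-3},\qquad|\bar\partial\widetilde G|\le CB\Lambda^{-3}t_w^{-1}.
\end{equation}

Let $z\in D_w\cap\Di$. If $z$ lies in no $D_u$ with $u$ an earlier active site, then $dG(z)=dg_0(z)$, and \eqref{before} holds because $t_0$ is small. Otherwise let $u$ be the last such site. By \eqref{after} for $u$ and by \eqref{sep},
\[
|dG(z)|\le CB/t_u\le CB/(Nt_w).
\]
This gives \eqref{before} if $N\ge CB\Lambda^3$. Since $D_w$ is convex, (a) follows.

Let $w$ be active. Where $|s_w|\le\Lambda$, the map $\widetilde G=b\circ s_w$ is holomorphic, and \eqref{after} and (b) follow from the definition of a bump and from (a). Where $\Lambda\le|s_w|<2\Lambda$, we have $|b\circ s_w-G|\le(B+4)\Lambda^{-2}$. So $\widetilde G$ is defined there if $\Lambda$ is large, and (b) holds. In this region each of the three terms
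\[
|d\chi|\,|b\circ s_w-G|,\qquad|d(b\circ s_w)|,\qquad|dG|
\]
is at most $CB\Lambda^{-3}t_w^{-1}$. This proves \eqref{after}.

Part (c) follows from \eqref{sep}, since $1-|z|<2\Lambda t_u$ on $D_u$.

It remains to prove (d). Outside the sets $D_w$ of the active sites, $dg=dg_0$. At any other $z$, the map $g$ satisfies \eqref{after} with $w=w(z)$, the last active site such that $z\in D_w$. Since $1-|z|\le t_w|s_w(z)|$, at such points
\[
(1-|z|)|dg|\le CB,\qquad(1-|z|)|\bar\partial g|\le CB\Lambda^{-2}.
\]

Fix $D=D(\xi,r)$. The points with $t_{w(z)}>r$ contribute at most $CBr$ to $\int_D|dg|\,dA$. A site with $t_w\le r$ contributes at most
\[
CB\int_D\frac{t_w^2\,dA}{(t_w+|z-\xi_w|)^3}.
\]
This is always at most $CBt_w$, and it is at most $CB\,8^{-j}t_w$ if $2^jr\le|\xi_w-\xi|<2^{j+1}r$, $j\ge1$. The heights $t_w$ in the $j$th group sum to at most $C2^jr\|W_{\rm act}\|$. Summing over $j$ gives the first estimate.

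For the second, the points with $\Lambda t_{w(z)}>r$ contribute at most $CB\Lambda^{-2}r$ to $\int_D|\bar\partial g|\,dA$. Any other site that contributes lies in $D(\xi,4r)$, and its contribution is at most
\[
CB\Lambda^{-3}t_w^{-1}\cdot{\rm area}(D_w)\le CB\,t_w/\Lambda .
\]
Summing over these sites completes the proof.
\end{proof}

\subsection{End of the Proof}
The hypotheses and the conclusion of Theorem \ref{interp} are invariant under automorphisms of $\Di$, so we may assume $z_1=0$. Let $Z=(z_n)$. By (F5), $\|Z\|\le C(\delta)$.

Take $g_0\equiv y_1$, $B=B_0$ and $W=Z\setminus\{0\}$. By Proposition \ref{insert}(d), $\|dg\|_*$ will be bounded independently of $\Lambda$. We can therefore fix $\Lambda$, depending only on $X$ and $\delta$, so that Theorem \ref{dbar} will apply to $g$ and $Z$. Then fix $N$ and $t_0$. If the separation constant of $Z$ is large enough, $W$ is admissible.

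Make every site $z_n$ active, using a bump with $b(1)=y_n$ from Lemma \ref{bump}(a). By Proposition \ref{insert}(c), $g(z_n)=y_n$ for all $n$. Theorem \ref{dbar} gives the required map $f$. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Bumps Close to Given Disks}

\begin{Lm}\label{diskbump}
Let $h:\Di\to X$ be holomorphic, $r<1$ and $\ve>0$. There is $B$ such that for all $y\in X$ and $\xi\in\To$ some $B$-bump satisfies $b(\infty)=y$ and
\[
\Bigl|b\Bigl(\frac{1-\bar\xi\lambda}{1+\bar\xi\lambda}\Bigr)-h(\lambda)\Bigr|\le\ve,\qquad|\lambda|\le r .
\]
\end{Lm}

\begin{proof}
By uniform continuity of $h$ on $\{|\lambda|\le r\}$, it suffices to treat finitely many $\xi$. After a rotation we may take $\xi=1$. Choose $r'<1$ so that $g_0(z)=h(r'z)$ is within $\ve/4$ of $h$ on $\{|z|\le r\}$.

Insert into $g_0$, at a single site $w$, a $B_0$-bump with $b(1)=y$. Take $\Lambda$ large and then $w$ close to $\To$, both independently of $y$. Proposition \ref{insert} and Theorem \ref{dbar}, with $Z=\{w\}$, give holomorphic maps $H_y:\Di\to X$ such that
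\[
H_y(w)=y,\qquad|H_y-h|\le\ve/2\ \text{ on }\{|z|\le r\},\qquad(1-|z|)|dH_y|\le C_0 ,
\]
where $C_0$ does not depend on $y$.

Let $c(s)=\frac{1-s}{1+s}$. This involution interchanges $\Pi$ and $\Di$. For $0<q<1$ and $n\ge1$ put
\[
b(s)=H_y\circ L_w\Bigl(\frac{qn^2}{(n+s)^2}\,L_w^{-1}(c(s))\Bigr).
\]
The argument of $L_w$ has modulus at most $q$, tends to $0$ at infinity, and has derivative $O((1+|s|)^{-3})$. Hence $b$ is a $B$-bump with $b(\infty)=y$, and $B$ does not depend on $y$. As $q\to1$ and $n\to\infty$, we have $b(c(\lambda))\to H_y(\lambda)$ uniformly in $y$ and in $|\lambda|\le r$. It remains to fix suitable $q$ and $n$.
\end{proof}

\subsection{Packing Estimate}
The map to be approximated will be encoded by a Carleson set $J$ and a smooth map $\tau:\Di\to X$ such that $d\tau=0$ outside $J$ and $(1-|z|)|d\tau|$ is bounded. By Lemma \ref{cset}, $\|d\tau\|_*<\infty$.

Fix $\ve>0$, $A\ge1$, and $B$ at least as large as in Lemma \ref{bump}(b). At sites in $J$ we allow any choice. At the other sites we impose the following rule.

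\medskip
\noindent$(\star)$ \emph{A site $w\notin J$ is active if and only if $\sup_{D_w}|G-\tau(w)|>3\ve$. In that case its $B$-bump is chosen so that $|b(s)-\tau(w)|\le\ve$ for $|s|\le A$.}
\medskip

\noindent If $\Lambda\ge A$, then immediately after a site $w\notin J$ has been visited, the current map $G$ satisfies
\begin{equation}\label{core}
|G-\tau(w)|\le3\ve\qquad\text{on }\{z\in\bar\Di:|s_w(z)|\le A\}.
\end{equation}

\begin{Lm}\label{packing}
There is $\kappa_0=\kappa_0(X,J,\tau,B,\ve)$ such that $\|W_{\rm act}\|\le\kappa_0$ for all sufficiently large $\Lambda$, all $N$ and $t_0$ as in Proposition \ref{insert}, and all admissible $W$, provided that $(\star)$ is observed.
\end{Lm}

\begin{proof}
By Proposition \ref{insert}(b), at an active site
\begin{equation}\label{total}
\int_\To|\widetilde G-G|\,|d\zeta|\le CBt_w .
\end{equation}
For the same reason there is $\Lambda_0=\Lambda_0(X,B,\ve)\ge1$ such that the part of this integral over $\{|s_w|>\Lambda_0\}$ is at most $\ve t_w$. Assume that $\Lambda\ge\max(\Lambda_0,A)$ and $4\Lambda^{-2}\le\ve$.

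Call $w$ \emph{regular} if the arc $\{|w|\zeta:\zeta\in\To,\ |s_w(\zeta)|\le\Lambda_0\}$ misses $J$. Then $w\notin J$, and $\tau=\tau(w)$ on this arc. The irregular sites lie within a distance of $J$ that depends only on $\Lambda_0$. By Lemma \ref{cset}, their Carleson norm is bounded independently of $\Lambda$, $N$, $t_0$ and $W$.

Fix an arc $I\subset\To$ with $|I|\le1/2$. Let $t$ decrease from $|I|$ to $0$, and visit each site $w$ at the moment $t=t_w$; the sites with $t_w>|I|$ are visited beforehand. With $G$ the current map, we follow the quantity
\[
e=\int_I\min\bigl\{2\ve,\ |G(\zeta)-\tau((1-t)\zeta)|\bigr\}\,|d\zeta|\in\bigl[0,2\ve|I|\bigr].
\]
The total change of $e$ caused by the motion of $t$ is at most $C\|d\tau\|_*|I|$. By \eqref{total}, an active site changes $e$ by at most $CBt_w$. It does not change $e$ at all if $D_w$ misses $I$.

Let $w$ be active and regular, with $D_w\cap\To\subset I$. By $(\star)$ and Proposition \ref{insert}(a), $|G-\tau(w)|>2\ve$ on all of $D_w$. So on $\{|s_w|\le\Lambda_0\}$ the integrand has its largest possible value $2\ve$ before the insertion, and it cannot increase. On $\{|s_w|\le1\}$, an arc of length at least $2t_w$, it drops to at most $\ve$. On $\{|s_w|>\Lambda_0\}$ the integral increases by at most $\ve t_w$. Thus $e$ \emph{decreases} by at least $\ve t_w$.

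Consider the remaining active sites with $t_w\le|I|$ and $D_w\cap I\ne\emptyset$. For each of them, either $w$ is irregular and $\xi_w\in I$, or $D_w$ contains an endpoint of $I$. The heights $t_w$ of the sites of the first kind sum to $O(|I|)$. By \eqref{sep}, those of the second kind sum to at most $4|I|$.

Since $e$ stays nonnegative, the heights of the regular active sites with $t_w\le|I|$ and $D_w\cap\To\subset I$ also sum to $O(|I|)$. Altogether,
\[
\sum\{t_w:\ w\in W_{\rm act},\ \xi_w\in I,\ t_w\le|I|\}\le C(X,J,\tau,B,\ve)\,|I| .
\]
All sites have $t_w\le1/2$, so this is the required Carleson estimate.
\end{proof}

\subsection{End of the Proof}
Let $f\in\Oh(\MH,X)$ and $x\in\MH$. The map $f\circ L_x$ is the locally uniform limit of the maps $f\circ L_z$ as $z\to x$, $z\in\Di$. It is therefore holomorphic, and so (a) implies (b).

Assume (b) and fix $\ve>0$. Extend $\varphi$ to a continuous map $\MH\to\RR^\nu$. With $r_0$ as in \eqref{pb}, fix $r_1\in(r_0,1)$ and put
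\[
\Delta(a)=\{L_a(\lambda):|\lambda|\le r_1\},\qquad A=\frac2{1-r_1}.
\]
For $a\ne0$ and $z=L_a(\lambda)\in\Delta(a)$, a direct computation gives
\begin{equation}\label{ball}
s_a(z)=\frac{1-\bar\xi_a\lambda}{1+|a|\bar\xi_a\lambda},\qquad|s_a(z)|\le A,\qquad1-|z|\ge\frac{t_a}A .
\end{equation}

\smallskip
\noindent\emph{Step 1: the data near $M_s$.}
By (F1), $M_s$ is covered by nonempty open sets $V_1,\dots,V_m$ with disjoint closures, on each of which $\varphi$ oscillates by less than $\ve$. Let $y_j$ be a point of $X$ nearest to some point of $\varphi(V_j)$. Then
\begin{equation}\label{yj}
|y_j-\varphi(x)|<3\ve\qquad\text{if }x\in V_j\text{ and }{\rm dist}(\varphi(x),X)<\ve .
\end{equation}
Put
\[
J=\{a\in\Di:\Delta(a)\not\subset V_1\cup\dots\cup V_m\}.
\]
It lies within a bounded distance of $\Di\setminus\bigcup_jV_j$, so it is a Carleson set by Lemma \ref{cset}.

Take $u\in C(\MH,[0,1])$ with $u=j/m$ on $V_j$, and a smooth path $\gamma:[0,1]\to X$ with $\gamma(j/m)=y_j$. Let $u_1$ be the average of $u|_\Di$ against a smooth M\"obius invariant probability kernel supported in $\{\rho<r_1/2\}$, and put $\tau=\gamma\circ u_1$. Then $(1-|z|)|d\tau|$ is bounded. If $a\notin J$, the connected set $\Delta(a)$ lies in a single $V_j$, and $\tau=y_j$ near $a$. Thus $J$ and $\tau$ are as in Section~7.2.

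\smallskip
\noindent\emph{Step 2: the data on $J$.}
For $x\in K\cap\bar J\subset M_a$, condition (b) gives a holomorphic map $h_x:\Di\to X$ with $|h_x-\varphi\circ L_x|<\ve$ on $L_x^{-1}(K)$. There are open neighbourhoods $O_x$ of $x$ and $U_x$ of $K$ such that
\[
|h_x(\lambda)-\varphi(L_{x'}(\lambda))|<\ve\qquad\text{if }x'\in O_x,\ |\lambda|\le r_1,\ L_{x'}(\lambda)\in U_x .
\]
Otherwise, passing to a convergent net would contradict the choice of $h_x$.

Cover $K\cap\bar J$ by finitely many $O_x$. Intersect the corresponding $U_x$, and remove the part of $\bar J$ not covered by these $O_x$. After a further shrinking, we obtain an open set $U_0\supset K$ on which ${\rm dist}(\varphi,X)<\ve$, and a finite family $\mathcal H$ of holomorphic maps $\Di\to X$, with the following property. For every $a\in U_0\cap J$ there is $h^a\in\mathcal H$ such that
\begin{equation}\label{ha}
|h^a(\lambda)-\varphi(L_a(\lambda))|<\ve\qquad\text{if }|\lambda|\le r_1,\ L_a(\lambda)\in U_0 .
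\end{equation}

\smallskip
\noindent\emph{Step 3: the parameters.}
By \eqref{pb}, the set $K\cap\Di$ is compact. Condition (b) and a dilation give a map $g_0$ into $X$, holomorphic near $\bar\Di$, with $|g_0-\varphi|<\ve$ on $K\cap\Di$.

Choose $B$ so that Lemma \ref{bump}(b) holds for $A$ and $\ve$, and Lemma \ref{diskbump} holds for $r_1$, $\ve$ and all $h\in\mathcal H$. By Lemma \ref{packing} and Proposition \ref{insert}(d), every map $g$ produced under $(\star)$ satisfies
\[
\|dg\|_*\le\kappa,\qquad\|\bar\partial g\|_*\le\kappa/\Lambda,
\]
with $\kappa$ independent of $\Lambda$, $N$, $t_0$ and $W$. Fix $\Lambda\ge A$ so large that, by Theorem \ref{dbar}, every such $g$ is within $\ve$ of a map in $\Oh(\MH,X)$.

Next fix $N\ge12\Lambda A$ and $t_0$ as in Proposition \ref{insert}, so that in addition $A^2Bt_0\le\ve$ and $1-|z|\ge2\Lambda t_0$ on $K\cap\Di$. This determines $R$. Finally, there is $R_1=R_1(\Lambda)$ such that, for $t_u\le t_0$ and $z\in D_u^*\cap\Di$,
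\begin{equation}\label{cone}
d_h\Bigl(u,\ \bigl(1-\max\{t_u,1-|z|\}\bigr)\frac z{|z|}\Bigr)\le R_1 .
\end{equation}
It remains to choose $W$.

\smallskip
\noindent\emph{Step 4: a Carleson set $E$ outside which the construction will succeed.}
For an integer $Q\ge15$, let $\mathcal D_k$, $k\ge0$, be the standard nested partition of $\To$ into $Q^k$ equal half-open arcs. We call these \emph{grid arcs}. For $I\in\mathcal D_k$, let $\xi_I$ be its initial point, and let $I^{(j)}\in\mathcal D_{k+j}$ be the arc with the same initial point. Put
\begin{gather*}
w_I=(1-Q^{-k-1})\xi_I,\\
T(I)=\{r\zeta:\ \zeta\in I,\ Q^{-k-1}<1-r\le Q^{-k}\}.
\end{gather*}
The boxes $T(I)$ partition $\Di$. Each lies within a distance of $w_I$ that is bounded in terms of $Q$. Fix $Q\ge1/t_0$ so large that the points $w_I$ are $2R$-separated.

Call $I$ \emph{marked} if the closed $R_1$-neighbourhood of $T(I)$ meets $J$. Call $I$ \emph{protected} if there is a grid arc $I_0$ such that $I\subset I_0^{(3)}$ and no grid arc $I'$ with $I\subset I'\subset I_0$ is marked. Let $E$ be the union of the boxes $T(I)$ over all unprotected $I$. Marked arcs are unprotected, so $J\subset E$.

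We claim that $E$ is a Carleson set. In this paragraph and the next, constants may depend on everything chosen so far. For a grid arc $I_*$, let $\mathcal N(I_*)$ consist of $I_*$ and of the unprotected arcs $I\subsetneq I_*$ such that no grid arc $I'$ with $I\subset I'\subsetneq I_*$ is marked. Such an $I$ is not contained in $I_0^{(3)}$ for any grid arc $I_0\subsetneq I_*$. Apply this to the arcs $I_0$ lying $1,4,7,\dots$ generations below $I_*$. We find that the arcs of $\mathcal N(I_*)$ lying $j\ge1$ generations below $I_*$ have total length at most
\[
(1-Q^{-3})^{\lfloor(j-1)/3\rfloor}|I_*| .
\]
Hence the lengths of all arcs in $\mathcal N(I_*)$ sum to at most $C|I_*|$.

Every unprotected $I\subset I_*$ belongs to $\mathcal N(I')$, where $I'$ is the smallest marked arc with $I\subset I'\subset I_*$, or $I'=I_*$ if there is none. The points $w_{I'}$ with $I'$ marked form a separated subset of a bounded neighbourhood of $J$. By Lemma \ref{cset}, the lengths of the marked arcs $I'\subset I_*$ sum to at most $C|I_*|$. So the same is true of the unprotected arcs in $I_*$. By (F5), the points $w_I$ with $I$ unprotected form an interpolating sequence. This proves the claim.

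\smallskip
\noindent\emph{Step 5: the sites.}
Put $R_2=2R+\sup_Id_h(w_I,w_{I^{(1)}})<\infty$. The compact set $K\setminus\Di$ has an open neighbourhood $U\subset U_0$, disjoint from $\{|z|\le1-t_0\}$, such that
\begin{equation}\label{gap}
a,a'\in U\cap E\quad\Longrightarrow\quad\rho(a,a')\le r_1\ \text{ or }\ d_h(a,a')>R_2 .
\end{equation}
Indeed, suppose this fails for every such $U$. Write $a'=L_a(\lambda)$ and pass to a convergent net as $U$ shrinks. We obtain $x\in K\cap\bar E$ and $\lambda$ with $r_1\le|\lambda|<1$ and $L_x(\lambda)\in K$. Since $\bar E\subset M_a$, this contradicts \eqref{pb}.

Let $S$ be a maximal subset of $U\cap E$ whose distinct points satisfy $\rho>r_1$. The sets $\Delta(a)$, $a\in S$, cover $U\cap E$. By \eqref{gap}, $S$ is $R_2$-separated. Hence the set
\[
W=S\cup\{w_I:\ d_h(w_I,S)\ge R\}
\]
is admissible.

For every $I$, at least one of the points $w_I$, $w_{I^{(1)}}$ lies in $W$. Otherwise both would be at distance less than $R$ from points of $S$. These two points of $S$ would coincide, by the choice of $R_2$. That would give $d_h(w_I,w_{I^{(1)}})<2R$, which is false.

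Run the insertion procedure on $W$, starting from $g_0$. Outside $J$, follow $(\star)$. Make each site $a\in S\cap J$ active, using the bump of Lemma \ref{diskbump} for $h^a$ and $\xi=\xi_a$. Leave the other sites in $J$ inactive. Let $g$ be the resulting map. We show that
\begin{equation}\label{goal}
|g-\varphi|\le6\ve\qquad\text{on }U\cap\Di .
\end{equation}

\smallskip
\noindent\emph{Step 6: proof of \eqref{goal} on $U\cap E$.}
Let $z=L_a(\lambda)\in U\cap\Delta(a)$ with $a\in S$. By \eqref{ball} and Proposition \ref{insert}(c), no site after $a$ changes the value at $z$.

If $a\notin J$, then $\Delta(a)\subset V_j$ and $\tau(a)=y_j$ for some $j$. So \eqref{goal} follows from \eqref{core} and \eqref{yj}.

If $a\in J$, then $g(z)=b(s_a(z))$, where $b$ is the bump used at $a$. By \eqref{ball}, $s_a(z)$ differs from $(1-\bar\xi_a\lambda)/(1+\bar\xi_a\lambda)$ by at most $A^2t_a$. Hence
\[
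|g(z)-h^a(\lambda)|\le A^2Bt_0+\ve\le2\ve,
\]
and \eqref{goal} follows from \eqref{ha}.

\smallskip
\noindent\emph{Step 7: proof of \eqref{goal} outside $E$.}
Let $z\in U\cap T(I)$ with $I$ protected, and let $I_0\in\mathcal D_k$ be as in the definition of a protected arc. Choose $w\in W\cap\{w_{I_0},w_{I_0^{(1)}}\}$. Then
\[
|z-\xi_w|\le(2\pi+1)Q^{-k-3}\le t_w/2 .
\]
The radial segment from $z$ to $(1-Q^{-k})z/|z|$ lies in boxes of unmarked arcs. So its closed $R_1$-neighbourhood misses $J$, and $\tau$ has a constant value $y$ on it. By \eqref{cone}, this neighbourhood contains $w$. It also contains the set $\mathcal U$ of all sites $u$ that are visited after $w$ and satisfy $z\in D_u^*$.

For $u\in\mathcal U$, \eqref{sep} gives $t_u\le t_w/N$. Therefore
\[
D_u\subset D(z,6\Lambda t_u)\subset D(\xi_w,t_w).
\]
By \eqref{core}, immediately after $w$ is visited we have $|G-y|\le3\ve$ at $z$ and on all the sets $D_u$, $u\in\mathcal U$.

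We claim that no site of $\mathcal U$ is active. Suppose that $u$ is the first active one. Since $u\notin J$ and $\tau(u)=y$, rule $(\star)$ shows that the map was changed somewhere on $D_u$ by an active site $u'$ visited between $w$ and $u$. Thus $D_{u'}\cap D_u\ne\emptyset$, and $t_u\le t_{u'}/N$ by \eqref{sep}. Consequently
\[
|z-\xi_{u'}|<6\Lambda t_u+2\Lambda t_{u'}\le4\Lambda t_{u'} .
\]
So $u'\in\mathcal U$, contrary to the choice of $u$.

It follows that no site after $w$ changes the value at $z$. Hence $|g(z)-\tau(z)|\le3\ve$. Since $z\notin J$, we have $z\in V_j$ and $\tau(z)=y_j$ for some $j$. Now \eqref{yj} gives \eqref{goal}.

\smallskip
By Step 3, there is $f\in\Oh(\MH,X)$ with $|f-g|\le\ve$ on $\Di$. Then $|f-\varphi|\le7\ve$ on $U\cap\Di$. This set is dense in $U$ by the corona theorem, so the same inequality holds on $K\setminus\Di$. On $K\cap\Di$ we have $g=g_0$ by Proposition \ref{insert}(c), and so $|f-\varphi|\le2\ve$ there. Since $\ve$ was arbitrary, (a) holds. \qed

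\section{Proofs of Corollary \ref{free} and Theorem \ref{DR}}

\begin{proof}[Proof of Corollary \ref{free}]
Suppose that $K$ meets each part at most once. Then $K$ is partwise bounded, and condition (b) of Theorem \ref{main} is satisfied by constant maps.

Conversely, suppose that $K$ contains $x\in M_a$ and $x'=L_x(\lambda)$ with $\lambda\ne0$. Take a compact hyperbolic Riemann surface $X$ of diameter greater than $d_h(0,\lambda)$; any surface of sufficiently large genus will do. Composing a Urysohn function with a path, we obtain $\varphi\in C(K,X)$ such that the distance between $\varphi(x)$ and $\varphi(x')$ is the diameter of $X$. For every $f\in\Oh(\MH,X)$, the Schwarz--Pick lemma applied to $f\circ L_x$ shows that $f(x)$ and $f(x')$ are at distance at most $d_h(0,\lambda)$. So $\varphi$ cannot be approximated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DR}]
The Shilov boundary of $H^\infty$ is the maximal ideal space $M(L^\infty)$, and it is contained in $M_s$ \cite[Chs.\,V, X]{Ga}. The Gelfand transform $\hat\varphi$ of $\varphi\in L^\infty(\To,\RR^\nu)$ is a continuous map of $M(L^\infty)$ into the essential range of $\varphi$, which lies in $X$.

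Apply Theorem \ref{main} to $K=\{|z|\le r\}\cup M(L^\infty)$ and to the map equal to $h$ on the first set and to $\hat\varphi$ on the second. We obtain $f\in\Oh(\MH,X)$ that is within distance less than $\ve$ of this map on $K$.

By the Stone--Weierstrass theorem, every $u\in C(\MH)$ is a uniform limit of polynomials in $H^\infty$ functions and their conjugates. By Fatou's theorem, $u|_\Di$ therefore has a nontangential limit $u^*$ almost everywhere, and the Gelfand transform of $u^*$ is $u|_{M(L^\infty)}$. Applying this to the coordinates of $f$ gives
\[
\|f^*-\varphi\|_{L^\infty}=\max_{M(L^\infty)}|f-\hat\varphi|<\ve .\qedhere
\]
\end{proof}

\end{document}
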